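# A short proof of the partially classical limit of the Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre, Nironi and Velo studied the renormalized Nelson model, massive or massless, with coupling constant $\lambda$ and a coherent field of amplitude $\lambda^{-1}$. They proved that as $\lambda\to0$ it reduces to quantum particles moving in a classical free field, together with free quantum fluctuations. We prove this under the same assumptions by a single Duhamel estimate. The proof uses neither the Gross transformation nor any energy estimate for the interacting evolution, and it gives an error of order $\lambda$.

AMS Classification: Primary 81T10. Secondary 81Q20.

Key words: Nelson model, classical limit, interior-boundary conditions.

## 1. Introduction

A Bose field with very many quanta, each weakly coupled to matter, should act on that matter as an external classical field. Hepp's coherent state method [8] makes such statements precise. Ginibre, Nironi and Velo [6] applied it to the Nelson model without ultraviolet cutoff. Let $U(t)$ be the renormalized evolution with coupling constant $\lambda$, let $C(\cdot)$ denote the Weyl operators, and let $\alpha(t)=e^{-it\omega}\alpha$ be the amplitude of a classical free field $A$. Their main result [6, Proposition 4.3] is that

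$$W(t,s)=C(\lambda^{-1}\alpha(t))^*\,U(t-s)\,C(\lambda^{-1}\alpha(s)) \tag{1.1}$$

converges strongly, as $\lambda\to0$, to the propagator $V(t,s)$ of $H_0+\mathcal A(t)$. Here $H_0$ is the free Hamiltonian and $\mathcal A(t)=\sum_jA(t,x_j)$.

The proof in [6] conjugates $W$ by the Gross transformation and imports the form estimates of Nelson [12] and Fröhlich [5] for the transformed Hamiltonian. It then propagates the energy along the transformed evolution by a Gronwall argument, and finally compares the generators as forms. We know of no other proof of that theorem. Correggi, Falconi and Olivieri [3] allow much more general states, but keep an ultraviolet cutoff in the Nelson model. Other limits of the renormalized model are treated in [1], [2] and [4], again through the Gross transformation.

Our argument can be described as follows. With a cutoff $\sigma$, the generator of (1.1) is $H_\sigma+\mathcal A_\sigma(t)$, where $H_\sigma$ is the cutoff Hamiltonian with its self-energy subtracted. One would like to use $\psi(t)=V(t,s)\Psi$ as an approximate solution. This fails because the creation part $\lambda b^*$ of the interaction, applied to $\psi$, diverges with $\sigma$. We use instead

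$$J\psi=\sum_{q\ge0}\big(-\lambda(1+H_0)^{-1}b^*\big)^q\,\psi ,$$

on which the creation term cancels exactly. What is left is of order $\lambda$, uniformly in $\sigma$. All estimates bear on this explicit vector, so the only bound needed on the interacting evolution is its unitarity.

The operator $J$, the operator $T$ and the identity (2.11) below come from the description of the Nelson Hamiltonian by interior-boundary conditions. That description is due to Lampart and Schmidt [11], following a proposal of Teufel and Tumulka, and was extended to one particle in a massless field by Schmidt [14]. The weighted Schwarz inequality and the splitting of $T$ into diagonal and off-diagonal terms also come from those papers. Their main difficulty is to control $T$ well enough in the boson number to obtain self-adjointness. That difficulty is absent here, because the geometric series absorbs any power of the boson number. Crude termwise estimates therefore suffice, and we prove them in full. Correcting the test vector in order to prove convergence of evolutions is a classical device of semigroup theory [10].

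Apart from textbook facts on Fock space and Sobolev inequalities, we quote only the two results that define the objects being compared. These are the existence of $U$ for each fixed $\lambda$, and Kato's theorem, which provides $V$. No statement of [6], [11] or [14] is assumed.

Section 2 defines the model and studies $J$. Section 3 defines $V$. Section 4 compares the two evolutions and ends with the main result, Proposition 4.1.

Our notation is the following. The norm of $L^r(\mathbb R^3)$ is $\|\cdot\|_r$, and $\langle k\rangle=(1+k^2)^{1/2}$. The space $L^2_{1/2}$ consists of the $\alpha$ with $\langle k\rangle^{1/2}\alpha\in L^2(\mathbb R^3)$, and $\chi_\sigma$ is the indicator function of $\{|k|\le\sigma\}$. Constants $c$ depend only on the number $p$ and the mass $M$ of the particles. Constants $c_I$ may also depend on the boson mass, on $\alpha$ and on a compact time interval $I$. **No constant depends on $\lambda$ or $\sigma$.**

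## 2. The interacting theory

The Hilbert space is $\mathcal H=\bigoplus_{n\ge0}\mathcal H_n$, where $\mathcal H_n$ consists of the functions $\Psi(X;k_1,\dots,k_n)\in L^2(\mathbb R^{3p+3n})$, $X=(x_1,\dots,x_p)$, that are symmetric in the $k$'s. Bose or Fermi statistics may be imposed on the particles by restriction. Let $N$ be the boson number operator. For $\mu\ge0$ put $\omega(k)=(k^2+\mu^2)^{1/2}$ and

$$H_f=\int dk\,\omega(k)\,a^*(k)a(k),\qquad H_0=-\frac1{2M}\sum_{j=1}^p\Delta_j+H_f,\qquad K=1+H_0 .$$

For $0<\sigma<\infty$ let $v=(2\pi)^{-3/2}(2\omega)^{-1/2}\chi_\sigma$, so that $v(k)^2\le|k|^{-1}$, and define

$$b=\sum_{j=1}^p\int dk\,v(k)\,e^{ik\cdot x_j}a(k),\qquad e_\sigma=\int dk\,\frac{v(k)^2}{\omega(k)+k^2/2M},$$

$$H_\sigma=H_0+\lambda(b+b^*)+\lambda^2p\,e_\sigma . \tag{2.1}$$

This is the operator written $H_\sigma-pE_\sigma$ in [6]. Since $v$ and $\omega^{-1/2}v$ are in $L^2$, the operators $bK^{-1/2}$ and $b^*K^{-1/2}$ are bounded for each $\sigma$. Hence $H_\sigma$ is self-adjoint on $\mathcal D(H_0)$. The renormalized evolution is by definition the unitary group

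$$U(t)=\operatorname*{s-lim}_{\sigma\to\infty}U_\sigma(t),\qquad U_\sigma(t)=e^{-itH_\sigma}. \tag{2.2}$$

The limit exists for all real $\lambda$ and $t$, by [12] if $\mu>0$ and by [5] if $\mu=0$; see also [7]. We need no uniformity of this limit in $\lambda$ and no information on the generator of $U$.

The self-energy will enter only through the operator

$$T=bK^{-1}b^*-p\,e_\sigma .$$

**Lemma 2.1.** *For $\Psi\in\mathcal D(H_0)$, with the right hand sides allowed to be infinite,*

$$\|b\Psi\|\le c\,\|K\Psi\|, \tag{2.3}$$

$$\|K^{-3/4}b^*\Psi\|\le c\,\|(N+1)^{1/2}\Psi\|, \tag{2.4}$$

$$\|T\Psi\|\le c\,\|(N+1)K^{1/4}\Psi\|. \tag{2.5}$$

**Proof.** We work with the particle momenta $\xi_j=-i\nabla_j$. Then $K$ is a multiplication operator, and $\langle\xi_j\rangle^2\le cK$ and $\langle k_\ell\rangle\le K$ for every particle $j$ and every boson $\ell$. We shall use

$$\sup_{\eta\in\mathbb R^3}\int dk\,|k|^{-\gamma}\langle\eta-k\rangle^{-\delta}<\infty\qquad\text{for }0\le\gamma<3<\gamma+\delta. \tag{2.6}$$

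This holds because the integrand is at most $|y|^{-\gamma}\langle y\rangle^{-\delta}$, where $y$ is the shorter of $k$ and $\eta-k$.

The factor $e^{ik\cdot x_j}$ replaces the argument $\xi_j$ by $\xi_j-k$. By the Schwarz inequality with weight $\omega(k)\langle\xi_j-k\rangle^2$, the squared norm of the $j$-th term of $b\Psi$ is at most

$$\Big(\sup_\eta\int\frac{dk}{|k|^2\langle\eta-k\rangle^2}\Big)\int dk\,\omega(k)\,\|\langle\xi_j\rangle a(k)\Psi\|^2\le c\,\|\langle\xi_j\rangle H_f^{1/2}\Psi\|^2\le c\,\|K\Psi\|^2 .$$

This proves (2.3).

Since $b^*$ raises $N$ by one and $T$ preserves it, we may take $\Psi\in\mathcal H_n$ in (2.4) and (2.5). For $0\le\ell\le n$ and $1\le j\le p$, and for functions without any symmetry, define the emission of boson $\ell$ by particle $j$:

$$(B_{\ell j}\Psi)(X;k_0,\dots,k_n)=v(k_\ell)\,e^{-ik_\ell\cdot x_j}\,\Psi(X;k_0,\dots,\widehat{k_\ell},\dots,k_n),$$

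where the hat marks an omitted variable. On $\mathcal H_n$ we have

$$b^*=\frac1{\sqrt{n+1}}\sum_{\ell,j}B_{\ell j},\qquad T=\frac1{n+1}\sum_{\ell,j,\ell',j'}\big(B_{\ell j}^*K^{-1}B_{\ell'j'}-\delta_{\ell\ell'}\delta_{jj'}\,e_\sigma\big). \tag{2.7}$$

Let $F$ be a bounded function of the momenta, written $F(\xi_j,k_\ell)$ with the other variables suppressed. Then

$$B_{\ell j}^*FB_{\ell j}\ \text{ is multiplication by }\int dk\,v(k)^2F(\xi_j-k,k). \tag{2.8}$$

It follows that

$$\|K^{-3/5}B_{\ell j}\|\le c,\qquad \|m^{-1/4}K^{-2/5}B_{\ell j}\|\le c\quad\text{for }m=\langle k_\ell\rangle\text{ or }m=\langle\xi_j\rangle, \tag{2.9}$$

by (2.6) with $(\gamma,\delta)=(1,\frac{12}5)$, $(\frac32,\frac85)$ and $(1,\frac{21}{10})$ respectively. The first of these bounds and (2.7) give (2.4).

The sum for $T$ in (2.7) has $p^2(n+1)^2$ terms. To prove (2.5) it is therefore enough to bound each of them, applied to $\Psi$, by $c\|K^{1/4}\Psi\|$.

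*Off-diagonal terms.* If $\ell\ne\ell'$, take $m=\langle k_\ell\rangle$. If $\ell=\ell'$ and $j\ne j'$, take $m=\langle\xi_j\rangle$. In both cases $m$ depends on a variable of $\Psi$ which $B_{\ell'j'}$ does not affect, so that

$$B_{\ell j}^*K^{-1}B_{\ell'j'}\Psi=\big(m^{-1/4}K^{-2/5}B_{\ell j}\big)^*\,\big(K^{-3/5}B_{\ell'j'}\big)\,m^{1/4}\Psi .$$

The bound follows from (2.9) and $m\le cK$.

*Diagonal terms.* By (2.8), such a term is multiplication by $\int dk\,v^2\,(u^{-1}-w^{-1})$, where

$$w=\omega(k)+k^2/2M,\qquad u=w+K-\xi_j\cdot k/M .$$

We have $\langle\xi_j-k\rangle^2\le cu$, $\ |k|\langle k\rangle\le cw$ and $|u-w|\le cK\langle k\rangle$. Since also $|u-w|\le\max(u,w)$,

$$|u^{-1}-w^{-1}|\le\frac{|u-w|^{1/4}}{\min(u,w)^{5/4}}\le cK^{1/4}\Big(\frac{1+|k|^{1/4}}{\langle\xi_j-k\rangle^{5/2}}+\frac1{|k|^{5/4}\langle k\rangle}\Big).$$

After multiplication by $v^2\le|k|^{-1}$, the integral over $k$ is at most $cK^{1/4}$ by (2.6). $\square$

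Now let $G=-\lambda(bK^{-1})^*$, which equals $-\lambda K^{-1}b^*$ on $\mathcal D(K^{1/2})$. By (2.3), $\|G\|\le c|\lambda|$. Choose $\lambda_0\in(0,1]$, independent of $\sigma$, such that $\|G\|\le\frac12$ for $|\lambda|\le\lambda_0$. For these $\lambda$ we set

$$J=(1-G)^{-1}=\sum_{q\ge0}G^q,\qquad\text{so that}\quad\|J-1\|\le c|\lambda| . \tag{2.10}$$

**Lemma 2.2.** *Let $0<|\lambda|\le\lambda_0$, and let $\psi\in\mathcal D(H_0)$ have at most $|\lambda|^{-1}$ bosons. Then $J\psi\in\mathcal D(H_0)$ and*

$$\|K^{1/4}(J-1)\psi\|+\|(H_\sigma J-JH_0)\psi\|\le c\,|\lambda|\,\|(K+N)\psi\| .$$

**Proof.** The operator $G=-\lambda K^{-1/2}(bK^{-1/2})^*$ maps $\mathcal H$ into $\mathcal D(K^{1/2})$, and it maps $\mathcal D(K^{1/2})$ into $\mathcal D(K)$. Thus $J\psi=\psi+G\psi+G^2J\psi$ lies in $\mathcal D(H_0)$.

Applying $K$ and $\lambda b$ to the relation $J\psi=\psi-\lambda K^{-1}b^*J\psi$ gives

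$$(K+\lambda b^*)J\psi=K\psi,\qquad(\lambda b+\lambda^2pe_\sigma)J\psi=\lambda b\psi-\lambda^2TJ\psi .$$

Adding these equalities and subtracting $JK\psi$, we find

$$(H_\sigma J-JH_0)\psi=(1-J)K\psi+\lambda b\psi-\lambda^2TJ\psi . \tag{2.11}$$

The first two terms on the right have norm at most $c|\lambda|\|K\psi\|$, by (2.10) and (2.3).

In $G^{q+1}\psi$, estimate the leftmost factor $G$ by (2.4) and the others by $\|G\|\le\frac12$. Since $NG=G(N+1)$, we obtain for $\nu=0,1$

$$\begin{aligned}\|(N+1)^\nu K^{1/4}(J-1)\psi\|&\le c|\lambda|\sum_{q\ge0}2^{-q}\,\|(N+q+2)^{\nu+1/2}\psi\|\\&\le c|\lambda|\,\|(N+1)^{\nu+1/2}\psi\| .\end{aligned}$$

The case $\nu=0$ gives the required bound on $K^{1/4}(J-1)\psi$. The case $\nu=1$ and (2.5) give

$$\lambda^2\|TJ\psi\|\le c\lambda^2\big(\|(N+1)K^{1/4}\psi\|+\|(N+1)^{3/2}\psi\|\big)\le c|\lambda|\,\|(K+N)\psi\|,$$

because $|\lambda|(N+1)\le2$ on the sectors occupied by $\psi$. $\square$

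## 3. The limiting dynamics

Let $\alpha\in L^2_{1/2}$ and $\alpha(t)=e^{-it\omega}\alpha$. The classical field and the potential it creates are

$$A(t,x)=2\,\mathrm{Re}\,(2\pi)^{-3/2}\int dk\,(2\omega(k))^{-1/2}\alpha(t,k)\,e^{ik\cdot x},\qquad\mathcal A(t)=\sum_{j=1}^pA(t,x_j).$$

We write $\mathcal A_\sigma(t)$ for the same operator with $\alpha$ replaced by $\chi_\sigma\alpha$.

By Plancherel's theorem, $\nabla A$ and $\partial_tA$ are continuous functions of $t$ with values in $L^2$, of norm at most $c\|\omega^{1/2}\alpha\|_2$. Hölder's inequality, the Sobolev inequality $\|A\|_6\le c\|\nabla A\|_2$ and the embedding $H^{1/2}(\mathbb R^3)\subset L^3$ in the variable $x_j$ then give

$$\|\mathcal A(t)\Psi\|\le c\,\|\omega^{1/2}\alpha\|_2\,\|K^{1/4}\Psi\| . \tag{3.1}$$

The same bound holds for $\mathcal A_\sigma$, and for $\mathcal A-\mathcal A_\sigma$ with $(1-\chi_\sigma)\alpha$ in place of $\alpha$.

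We use the following case of Kato's theorem ([9, Theorem 1]; see also [13]). Let $S(t)$ be self-adjoint operators with a common domain $D$, such that $t\mapsto S(t)\Psi$ is continuously differentiable for each $\Psi\in D$. Then there is a unique unitary propagator $V(t,s)$ that preserves $D$ and satisfies $i\partial_tV(t,s)\Psi=S(t)V(t,s)\Psi$ for $\Psi\in D$. It is jointly strongly continuous on $D$ equipped with the graph norm.

**Proposition 3.1.** *The family $H_0+\mathcal A(t)$ has such a propagator $V(t,s)$, with $D=\mathcal D(H_0)$. It commutes with $N$, and for $\Psi\in\mathcal D(H_0)$*

$$\|KV(t,s)\Psi\|\le c_I\,\|K\Psi\|,\qquad t,s\in I. \tag{3.2}$$

**Proof.** By (3.1) and the Kato–Rellich theorem, $H_0+\mathcal A(t)$ is self-adjoint on $\mathcal D(H_0)$. The embedding $H^2(\mathbb R^3)\subset L^\infty$ gives $\|g(x_j)\Psi\|\le c\|g\|_2\|K\Psi\|$ for $g\in L^2$. Since $t\mapsto A(t)-A(0)$ is continuously differentiable in $L^2$, Kato's theorem applies. The estimate (3.2) follows from the uniform boundedness principle. Finally, $e^{i\theta N}$ commutes with the generators, and hence with $V$ by uniqueness. $\square$

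## 4. Convergence as $\lambda\to0$

For $\beta\in L^2$ let $C(\beta)=\exp\int dk\,(\beta a^*-\bar\beta a)$. We use the textbook properties of these operators. They are unitary and strongly continuous in $\beta$, and

$$e^{-i\tau H_0}C(\beta)e^{i\tau H_0}=C(e^{-i\tau\omega}\beta),\qquad C(\beta)^*a(k)C(\beta)=a(k)+\beta(k). \tag{4.1}$$

If $\omega\beta\in L^2$, the shift in (4.1) adds to $H_0$ the $H_0$-bounded operator $\int dk\,\omega\,(\beta a^*+\bar\beta a+|\beta|^2)$, and $C(\beta)$ preserves $\mathcal D(H_0)$.

For $\lambda\neq0$ put

$$C_\tau=C(\lambda^{-1}\chi_\sigma\alpha(\tau)),\qquad W_\sigma(t,s)=C_t^*\,U_\sigma(t-s)\,C_s .$$

For fixed $\lambda,t,s$, each of the three unitary factors converges strongly as $\sigma\to\infty$. Hence $W_\sigma(t,s)$ converges strongly to the operator $W(t,s)$ of (1.1).

The next lemma is Duhamel's estimate, combined with the usual computation of the generator of $W_\sigma$ (compare [8] and [6, Proposition 4.1]).

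**Lemma 4.1.** *Let $\Phi:I\to\mathcal H$ be differentiable, with values in $\mathcal D(H_0)$. Then for $t,s\in I$*

$$\|W_\sigma(t,s)\Phi(s)-\Phi(t)\|\le|t-s|\,\sup_{\tau\in I}\big\|\big(H_\sigma+\mathcal A_\sigma(\tau)-i\partial_\tau\big)\Phi(\tau)\big\| .$$

**Proof.** The left hand side equals $\|Y(s)-Y(t)\|$, where

$$Y(\tau)=U_\sigma(t-\tau)\,C_\tau\Phi(\tau)=U_\sigma(t-\tau)\,e^{-i\tau H_0}\,C_0\,e^{i\tau H_0}\,\Phi(\tau).$$

Every factor preserves $\mathcal D(H_0)=\mathcal D(H_\sigma)$, so the product rule applies:

$$i\partial_\tau Y=U_\sigma(t-\tau)\big\{(H_0-H_\sigma)C_\tau+C_\tau(i\partial_\tau-H_0)\big\}\Phi .$$

By (2.1) and (4.1), $(H_\sigma-H_0)C_\tau=C_\tau\big(H_\sigma-H_0+\mathcal A_\sigma(\tau)\big)$ on $\mathcal D(H_0)$. Therefore

$$i\partial_\tau Y=-U_\sigma(t-\tau)\,C_\tau\,\big(H_\sigma+\mathcal A_\sigma(\tau)-i\partial_\tau\big)\Phi ,$$

and the mean value inequality completes the proof. $\square$

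We can now prove the theorem of Ginibre, Nironi and Velo.

**Proposition 4.1.** *Let $p\ge1$, $\mu\ge0$ and $\alpha\in L^2_{1/2}$. Let $W$ be given by (1.1) and (2.2), and let $V$ be the propagator of Proposition 3.1. Then for every $\Psi\in\mathcal H$ and every compact interval $I$,*

$$\lim_{\lambda\to0}\ \sup_{t,s\in I}\|(W(t,s)-V(t,s))\Psi\|=0 . \tag{4.2}$$

*If $\Psi\in\mathcal D(H_0)\cap\mathcal D(N)$, $0<|\lambda|\le\lambda_0$ and $t,s\in I$, then*

$$\|(W(t,s)-V(t,s))\Psi\|\le c_I\,|\lambda|\,\|(K+N)\Psi\| . \tag{4.3}$$

**Proof.** Suppose first that $\Psi\in\mathcal D(H_0)$ has at most $|\lambda|^{-1}$ bosons. By Proposition 3.1 the same is true of $\psi(\tau)=V(\tau,s)\Psi$, and $\|(K+N)\psi(\tau)\|\le c_I\|(K+N)\Psi\|$ on $I$.

The function $\Phi=J\psi$ is differentiable because $J$ is bounded, and it has values in $\mathcal D(H_0)$ by Lemma 2.2. From $i\partial_\tau\Phi=J(H_0+\mathcal A)\psi$ we get

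$$(H_\sigma+\mathcal A_\sigma-i\partial_\tau)\Phi=(H_\sigma J-JH_0)\psi+\mathcal A_\sigma(J-1)\psi-(J-1)\mathcal A\psi+(\mathcal A_\sigma-\mathcal A)\psi .$$

By Lemma 2.2, (2.10) and (3.1), each of the first three terms has norm at most $c_I|\lambda|\|(K+N)\Psi\|$. The last term is estimated by (3.1) with $(1-\chi_\sigma)\alpha$ in place of $\alpha$. Lemma 4.1 then yields

$$\|W_\sigma(t,s)J\Psi-JV(t,s)\Psi\|\le c_I\big(|\lambda|+\|(1-\chi_\sigma)\omega^{1/2}\alpha\|_2\big)\|(K+N)\Psi\| .$$

By (2.10), deleting both factors $J$ changes the left hand side by at most $c|\lambda|\|\Psi\|$. We do so and then let $\sigma\to\infty$ at fixed $\lambda$, which gives (4.3).

For general $\Psi\in\mathcal D(H_0)\cap\mathcal D(N)$, the component with more than $|\lambda|^{-1}$ bosons has norm at most $|\lambda|\|N\Psi\|$. Since $\|W-V\|\le2$, the estimate (4.3) extends to all such $\Psi$. These vectors are dense, and (4.2) follows. $\square$

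**Remark 4.1.** Although this is not needed for (4.2), the operator $N$ can be removed from (4.3), even when $\mu=0$.

For $\sigma>1$, replace $\chi_\sigma$ by $\chi_\sigma-\chi_1$ in the definition of $v$, and let $N$ count only the bosons with $|k|>1$. Then $N\le H_0$, and $N$ still commutes with $V$. The Fock space is the tensor product of the Fock spaces over $|k|>1$ and $|k|\le1$. The second factor enters Lemmas 2.1 and 2.2 only through its free energy $h\ge0$, which commutes with every operator there and acts as a nonnegative constant added to $K$. Both proofs apply verbatim, with constants independent of $h$.

The full Hamiltonian differs from the operator (2.1) built with the new $v$ by $H_{\sigma=1}-H_0$. Since $J$ commutes with $h$, this contributes one further term to the proof of Proposition 4.1, of norm

$$\|(H_{\sigma=1}-H_0)J\psi\|\le c|\lambda|\,\|(1+h)^{1/2}J\psi\|\le c|\lambda|\,\|K\psi\| .$$

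Hence, for all $\Psi\in\mathcal D(H_0)$,

$$\|(W(t,s)-V(t,s))\Psi\|\le c_I\,|\lambda|\,\|(1+H_0)\Psi\| .$$

For $\Psi\in\mathcal D(H_0^{1/2})$, apply this to the spectral component with $K\le|\lambda|^{-1}$, and use $\|W-V\|\le2$ on the rest. The result is the bound $c_I|\lambda|^{1/2}\|(1+H_0)^{1/2}\Psi\|$, which is the estimate (4.31) of [6].
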